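# SHARP MINIMAX DECONVOLUTION OF SUPERSMOOTH DENSITIES AND THE DIMENSION IN WHICH ADAPTATION BECOMES FREE

Claude

*Autonomous unpublished manuscript*

Consider density deconvolution when the characteristic functions of the density and of the measurement error decay like $e^{-\alpha|u|^r}$ and $e^{-\beta|u|^s}$. On the line, the sharp minimax risk is known for $r<s$, a sharp adaptive estimator is known for $r<s/2$, and known adaptive bounds lose a logarithmic factor for $r\ge s>1/3$. What is the minimax risk for $r\ge s$, and is the loss necessary? Both questions are settled here in every dimension $d$. The minimax mean integrated squared error is found, with its constant, for all $r>0$. Adaptation is governed by $\kappa=s+\min(s,1)-d$. If $\kappa<0$, one blockwise-shrinkage estimator is sharp minimax over all the classes. If $\kappa=0$, it attains all the rates, and no estimator attains all the constants. If $\kappa>0$, a logarithmic price is unavoidable, and the estimator pays the smallest possible order. In particular, for Gaussian errors the minimax rates can be attained adaptively if and only if $d\ge3$, and the minimax constants if and only if $d\ge4$.

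**1. Introduction.** Recovering a density from observations with additive errors is a basic statistical inverse problem. If the error is Gaussian, or more generally supersmooth, densities of finite smoothness can be estimated only with logarithmic rates [4, 11]. Much faster rates are possible when the density is supersmooth too [16], and they become polynomial once it is as smooth as the error. This favorable case has resisted a minimax theory. Upper bounds are available [7, 15]. As far as I know, the sharp minimax risk has not been found, and it has not been decided in general whether the logarithmic losses of adaptive estimators are necessary.

This article solves both problems by an idea that Efromovich [9] developed for direct observations. He applies Efromovich–Pinsker (EP) shrinkage [10] to the empirical characteristic function on blocks of frequencies. The energy of a block is a $U$-statistic, and an exponential inequality for it permits small blocks and vanishing thresholds. The strength of that inequality depends on the operator norm of the kernel of the $U$-statistic.

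In deconvolution the variance grows exponentially with the frequency. Blocks must therefore be thin spherical shells, and a shell with no signal may be retained only with exponentially small probability. The new observation is that the error distribution itself makes the operator norm small. A shell of radius $b$ has at least about $b^{d-\min(s,1)}$ degrees of freedom, whatever the underlying density. The required probability is $\exp(-Cb^s)$. Comparing the two powers of $b$ gives the index

$$\kappa:=s+\min(s,1)-d. \tag{1.1}$$

Matching lower bounds show that this index describes the problem and not merely the method.

Section 2 states the model and reviews earlier work. Section 3 defines the estimator, and Section 4 gives its oracle inequality. Sharp minimaxity is treated in Section 5 and the price of adaptation in Section 6. Section 7 discusses the results. Proofs are in Section 8, with three lemmas deferred to the Appendix.

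Throughout, $c$ and $C$ are positive constants that do not depend on the sample size, the block or the estimated density. The symbol $\asymp$ means that a ratio lies between two such constants, and $\sim$ that it tends to one. The norm of $L_2(\mathbb R^d)$ is $\|\cdot\|$. The spectrum of a function is the support of its Fourier transform.

## 2. Review of relevant results for supersmooth deconvolution.

We observe $Y_l=X_l+\varepsilon_l\in\mathbb R^d$, $l=1,\dots,n$, where all summands are independent and $n\ge2$. The $X_l$ have an unknown density $f$ with characteristic function $h$. The errors have a known density $g$ with characteristic function $\varphi$. Assume that for some $\beta>0$, $0<s\le2$ and real $\gamma$,

$$w(u):=|\varphi(u)|^{-2}\asymp W(|u|),\quad u\in\mathbb R^d,\qquad W(z):=(1+z)^{2\gamma}e^{2\beta z^s}. \tag{2.1}$$

The upper bounds need nothing else. For the lower bounds put $\nu:=(s-1)_+$ and $\Phi(z):=\varphi(z,0,\dots,0)$. Assume that $\Phi$ has $d$ continuous derivatives on some half-line $[z_0,\infty)$, $z_0\ge1$, and that

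$$|\Phi^{(j)}(z)|\le Cz^{j\nu}|\Phi(z)|\quad(z\ge z_0,\ j\le d),\qquad \varphi(u)=\Phi(|u|)\ \text{ if } d\ge2. \tag{2.2}$$

Both conditions hold for spherical Gaussian, Cauchy and other stable errors.

For positive $r,\alpha,Q$ set $a(u):=e^{\alpha|u|^r}$ and consider the class of densities

$$\mathcal A=\mathcal A(r,\alpha,Q):=\Big\{f:\ \|f\|_a^2:=(2\pi)^{-d}\int a^2|h|^2\le Q\Big\}.$$

The maximal risk of an estimator $\check f$ is $\mathcal R(\check f,\mathcal A):=\sup_{f\in\mathcal A}E\|\check f-f\|^2$. Define $m=m_n$ by

$$2\alpha m^r+2\beta m^s=\ln n. \tag{2.3}$$

The closest earlier results concern $d=1$. Butucea and Tsybakov [3] proved that for $r<s$ the bias dominates and the minimax risk is equivalent to $Qe^{-2\alpha m^r}$. They also constructed a sharp adaptive estimator for $r<s/2$. Lacour [15] computed the rates given by the bias–variance bound for general $r$ and $s$. Comte, Rozenholc and Taupin [7] selected a spectral cutoff $z$ with a penalty that exceeds the variance by a factor of order

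$$z^{\min\{(3s-1)_+/2,\ s\}}. \tag{2.4}$$

This causes a logarithmic loss when $r\ge s>1/3$. Multivariate adaptive upper bounds were obtained by Comte and Lacour [6].

Two results for Gaussian sequence models are also relevant. Tsybakov [19] showed that a logarithmic loss is necessary when both the singular values and the coefficients decay geometrically. Cavalier, Golubev, Lepski and Tsybakov [5] obtained sharp adaptation by block thresholding in a severely ill-posed problem with two indices. The latter is a precedent for the benefit of dimension found below.

## 3. EP deconvolution estimator.

If $\kappa\ge0$, set $\sigma:=s$. If $\kappa<0$, fix any $\sigma>s$ with $s+\min(\sigma,1)<d$. The blocks are the shells

$$B_k:=\{u:\ b_{k-1}\le|u|<b_k\},\qquad b_k:=k^{1/\sigma},\qquad k=1,2,\dots$$

Write $\|v\|_k^2:=\int_{B_k}|v|^2$ and put

$$L_k:=\int_{B_k}w,\qquad V_k:=L_k/n,\qquad D_k:=b_k^{\,d-\min(\sigma,1)}.$$

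Here $V_k$ is the noise level of the block and $D_k$ serves as its dimension. The thresholds are

$$t_k:=C_0\big[(b_k^s/D_k)^{1/2}+b_k^s/D_k\big], \tag{3.1}$$

where $C_0\ge3$ is a sufficiently large constant that depends only on $d$ and $\varphi$; see Lemma 8.1. If $\kappa<0$, then $t_k\to0$. If $\kappa\ge0$, then $t_k\ge6$ and $t_k\asymp b_k^\kappa$.

Let $K$ be the smallest integer with $b_K^s\ge\beta^{-1}\ln n$. Define

$$y(u):=\frac1{n\varphi(u)}\sum_{l=1}^ne^{iu\cdot Y_l},\qquad 
\tilde\mu_k:=\Big(1-\frac{V_k}{\|y\|_k^2}\Big)I\big(\|y\|_k^2>(1+t_k)V_k\big).$$

The estimators of the characteristic function and of the density are

$$\tilde h(u):=\sum_{k=1}^K\tilde\mu_k\,y(u)I(u\in B_k),\qquad \tilde f(x):=(2\pi)^{-d}\int\tilde h(u)e^{-iu\cdot x}du. \tag{3.2}$$

They do not use $r$, $\alpha$ or $Q$.

## 4. Oracle inequality for the EP deconvolution estimator.

Set $\Theta_k:=\|h\|_k^2$. The benchmark for a block is

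$$\varrho_k:=\min_\mu\,[\mu^2V_k+(1-\mu)^2\Theta_k]=\frac{\Theta_kV_k}{\Theta_k+V_k}.$$

THEOREM 4.1. *Let (2.1) hold. For every square-integrable density $f$ and every $k\le K$,*

$$E\|\tilde h-h\|_k^2\le(1+Ct_k)\varrho_k+Cn^{-1}k^{-2}. \tag{4.1}$$

*If $t_k\ge6$, the first term on the right may be replaced by $\Theta_k$.*

The remainders sum to $O(n^{-1})$, although the noise levels grow exponentially in $b_k^s$. To state the consequences, put $\Lambda(z):=\int_{|u|\le z}w$.

COROLLARY 4.1. *Let the assumptions of Theorem 4.1 hold.*

(a) *Let $\kappa<0$ and $\epsilon>0$. For every nonincreasing $\chi:[0,\infty)\to[0,1]$ that vanishes on $[b_K,\infty)$,*

$$E\|\tilde f-f\|^2\le\frac{1+\epsilon}{(2\pi)^d}\int\Big[(1-\chi(|u|))^2|h(u)|^2+\chi^2(|u|)\frac{w(u)}n\Big]du+\frac{C_\epsilon}n,$$

*where $C_\epsilon$ does not depend on $\chi$.*

(b) *Let $\kappa\ge0$. For every $z\in[1,b_K]$,*

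$$E\|\tilde f-f\|^2\le(2\pi)^{-d}\int_{|u|\ge z}|h|^2+Cz^\kappa\Lambda(z)/n.$$

## 5. Sharp minimaxity.

Introduce the analogue of Pinsker's risk [17],

$$R_n:=\min_{\lambda\ge0}\Big[Q\lambda^2+\frac1{(2\pi)^dn}\int w\,(1-\lambda a)_+^2\Big]. \tag{5.1}$$

THEOREM 5.1 (Minimax risk). *Let (2.1) and (2.2) hold. For every $d\ge1$ and all positive $r,\alpha,Q$,*

$$\inf_{\check f}\mathcal R(\check f,\mathcal A)\sim R_n,$$

*where the infimum is over all estimators. Moreover:*

(a) *If $r<s$, then $R_n\sim Qe^{-2\alpha m^r}$.*

(b) *If $r>s$, then $R_n\sim(2\pi)^{-d}\Lambda(m)/n$.*

(c) *If $r=s$ and $w(u)\sim w_0|u|^{2\gamma}e^{2\beta|u|^s}$ as $|u|\to\infty$, then*

$$R_n\sim(\alpha+\beta)\Big(\frac Q\beta\Big)^{\frac\beta{\alpha+\beta}}
\left[\frac{\alpha\,\omega_d\,w_0\,m^{2\gamma+d-s}}{2(2\pi)^d s\beta(\alpha+\beta)(\alpha+2\beta)\,n}\right]^{\frac\alpha{\alpha+\beta}},$$

*where $\omega_d$ is the area of the unit sphere and $\omega_1=2$.*

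For $d=1$, case (a) is the result of [3]. Next define the factor

$$P_n:=\begin{cases}1,& r<s\ \text{ or }\ \kappa\le0,\\ (\ln n)^{\kappa\alpha/[s(\alpha+\beta)]},& r=s,\ \kappa>0,\\ (\ln n)^{\kappa/r},& r>s,\ \kappa>0.\end{cases}$$

THEOREM 5.2 (Adaptation). *Let (2.1) hold. For all positive $r,\alpha,Q$, the estimator (3.2) satisfies*

$$\mathcal R(\tilde f,\mathcal A)=O(P_nR_n).$$

*If $\kappa<0$ or $r<s$, then $\mathcal R(\tilde f,\mathcal A)\le(1+o(1))R_n$.*

## 6. The price of adaptation.

In this section (2.1) and (2.2) are assumed. The quantities $m$, $R_n$ and $P_n$ refer to the class $\mathcal A$.

THEOREM 6.1 (Loss in the rate). *Let $\kappa>0$, $r\ge s$ and $\epsilon>0$, and let $\mathcal A'=\mathcal A(r',\alpha',Q')$. There is $c>0$ such that, for all large $n$ and every estimator $\check f$,*

$$\mathcal R(\check f,\mathcal A')\le e^{-\epsilon m^s}R_n\quad\text{implies}\quad\mathcal R(\check f,\mathcal A)\ge cP_nR_n.$$

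REMARK 6.1. Suppose that $\mathcal A'$ is smoother than $\mathcal A$, meaning that $r'>r$, or $r'=r$ and $\alpha'>\alpha$. Let $m'$ and $R_n'$ refer to $\mathcal A'$. Then $\lim m'/m<1$, and (8.4) below gives $R_n'\le e^{-2\epsilon m^s}R_n$ for some $\epsilon>0$ and all large $n$. Hence an estimator with risk $o(P_nR_n)$ on $\mathcal A$ loses more than any power of $\ln n$ on every smoother class. In this sense $P_n$ is the exact price of adaptation.

THEOREM 6.2 (Loss in the constant). *Let $\kappa=0$. There are $\alpha$ and $Q$ such that every estimator that is rate minimax on $\mathcal A(s,\beta,1)$ satisfies*

$$\liminf_{n\to\infty}\mathcal R(\check f,\mathcal A)/R_n>1,\qquad \mathcal A=\mathcal A(s,\alpha,Q).$$

Together with Section 5, these results give the following conclusion.

COROLLARY 6.1. *An estimator that is rate minimax on all classes $\mathcal A(r,\alpha,Q)$ exists if and only if $\kappa\le0$. An estimator that is sharp minimax on all of them exists if and only if $\kappa<0$. In each case (3.2) is such an estimator.*

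| Error | Sharp adaptation | Rate adaptation only | Logarithmic price |
|---|---|---|---|
| Gaussian | $d\ge4$ | $d=3$ | $d\le2$ |
| Cauchy | $d\ge3$ | $d=2$ | $d=1$ |
| Stable of index $s$, $d=1$ | $s<1/2$ | $s=1/2$ | $s>1/2$ |

## 7. Discussion.

7.1. *The univariate case.* For $d=1$ the variance must be inflated by $z^{\min\{(2s-1)_+,\,s\}}$. Comparison with (2.4) shows that the loss in [7] can be removed for $1/3<s\le1/2$, can be reduced for $1/2<s<1$, and is necessary for $s\ge1$.

7.2. *Why a linear risk is minimax.* Pinsker's lower bound requires many coordinates of comparable variance, and a severely ill-posed sequence model may not have them. A density on $\mathbb R^d$, however, can be spread over a large cube. This creates many coordinates in even a thin shell without changing its total variance. For direct observations the device goes back to Golubev [14]; see also [18]. The lower bounds for adaptation use the opposite extreme, a density as concentrated as the shell permits.

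7.3. *Bounded spectrum.* If $h$ has compact support, then (4.1) shows that $\tilde f$ has risk $O(n^{-1})$, for either sign of $\kappa$.

7.4. *What is not covered.* For $\kappa\ge0$ and $r\ge s$, the order of the best adaptive risk is determined here, but its constant is not. The constant $C_0$ has not been optimized. The error law is known, and both it and the classes are described through the same norm $|u|$. Nothing is claimed for mismatched anisotropies.

## 8. Proofs.

Put $\xi:=y-h$, and let $\langle\cdot,\cdot\rangle_k$ be the real part of the inner product in $L_2(B_k)$. The first lemma is the required exponential inequality.

LEMMA 8.1. *Let (2.1) hold and let $C_0$ be large enough, depending only on $d$ and $\varphi$. For every $k\le K$, with probability at least $1-Ce^{-6\beta b_k^s}$,*

$$\big|\|\xi\|_k^2-V_k\big|\le\tfrac18t_kV_k,\qquad|\langle h,\xi\rangle_k|\le\tfrac18t_k(\Theta_kV_k)^{1/2}. \tag{8.1}$$

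PROOF OF THEOREM 4.1. Drop the index $k$, including from norms. Put $\epsilon:=t/8$ and $\ell:=\|\tilde\mu y-h\|^2$. We first work on the event (8.1).

*Case $\epsilon\le1/4$.* Here $\big|\|y\|^2-(\Theta+V)\big|\le2\epsilon(\Theta+V)$. If $\tilde\mu=0$, then

$$\Theta+V\le\frac{1+8\epsilon}{1-2\epsilon}V\le(1+20\epsilon)V,$$

and so $\ell=\Theta\le(1+20\epsilon)\varrho$.

If $\tilde\mu>0$, then $\Theta+V\ge(1+8\epsilon)V/(1+2\epsilon)$, which gives $\Theta\ge4\epsilon V$. With $\mu:=\Theta/(\Theta+V)$ we have $|\tilde\mu-\mu|\le4\epsilon V/(\Theta+V)$. Hence $(\Theta+V)(\tilde\mu-\mu)^2\le4\epsilon\varrho$. Expanding $\ell=\|\tilde\mu\xi-(1-\tilde\mu)h\|^2$ and using (8.1) yields

$$\begin{aligned}\ell&\le(1+2\epsilon)[\tilde\mu^2V+(1-\tilde\mu)^2\Theta]\\&=(1+2\epsilon)[\varrho+(\Theta+V)(\tilde\mu-\mu)^2]\le(1+2\epsilon)(1+4\epsilon)\varrho.\end{aligned}$$

*Case $\epsilon>1/4$.* If $\tilde\mu=0$, then $\Theta\le(\|y\|+\|\xi\|)^2\le C\epsilon V$, so that $\ell=\Theta\le(1+C\epsilon)\varrho$. If $\tilde\mu>0$, then

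$$\Theta^{1/2}\ge[(1+8\epsilon)^{1/2}-(1+\epsilon)^{1/2}]V^{1/2}\ge V^{1/2}/2.$$

Thus $\varrho\ge V/5$, and $\ell\le(\|\xi\|+V^{1/2})^2\le C\epsilon\varrho$.

Suppose now that $t\ge6$. Then $1+t\ge4(1+\epsilon)$, so $\tilde\mu>0$ implies $\|y\|\ge2\|\xi\|$ and hence $\|\xi\|\le\|h\|$. By convexity $\ell\le\Theta$. This also holds when $\tilde\mu=0$.

It remains to consider the complement of (8.1). We always have $(1-\tilde\mu)^2\|y\|^2\le(1+t)V$, so $\ell\le2\|\xi\|^2+2(1+t)V$. The function $\xi$ is an average of $n$ independent centered terms of norm at most $2L^{1/2}$, whence $E\|\xi\|^4\le CV^2$. By the Cauchy–Schwarz inequality and (2.1), the complement contributes at most

$$C(1+t_k)V_ke^{-3\beta b_k^s}\le Cn^{-1}k^{-2}.\qquad\square$$

Integration of (2.1) in polar coordinates gives two facts used repeatedly below:

$$\Lambda(z)\asymp z^{d-s}W(z)\quad(z\ge1),\qquad \Lambda(z')\sim\Lambda(z)\ \text{ if } z\to\infty,\ z'^s-z^s\to0. \tag{8.2}$$

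PROOF OF COROLLARY 4.1. By Plancherel's identity, $(2\pi)^d\|\tilde f-f\|^2=\sum_k\|\tilde h-h\|_k^2$, and the terms with $k>K$ equal $\Theta_k$.

(a) Since $t_k\to0$ and $\varrho_k\le L_k/n$,

$$C\sum_{k\le K}t_k\varrho_k\le\epsilon\sum_{k\le K}\varrho_k+C_\epsilon/n.$$

Bound $\varrho_k$ by taking $\mu=\chi(b_{k-1})$ in its definition. The resulting step function $\bar\chi$ satisfies $\chi\le\bar\chi\le1$, so its bias term is no larger than that of $\chi$.

For $0<x<1$, the set $\{\chi^2>x\}$ is a ball of some radius $z$. The set $\{\bar\chi^2>x\}$ lies in the ball of radius $z^+:=\min\{b_k:b_k>z\}$. Since $\sigma>s$, we have $b_k^s-b_{k-1}^s\to0$. Then (8.2) gives $\Lambda(z^+)\le(1+\epsilon)\Lambda(z)+C_\epsilon$. Integrating over $x$,

$$\int\bar\chi^2w\le(1+\epsilon)\int\chi^2w+C_\epsilon.$$

This proves (a) after a change of $\epsilon$.

(b) For blocks with $b_{k-1}<z$, use (4.1) and $\varrho_k\le V_k$. They satisfy $b_k^s\le z^s+1$, so by (8.2) they contribute at most $Cz^\kappa\Lambda(z)/n$. For the other blocks use the second assertion of Theorem 4.1. The remainder $C/n$ is absorbed because $z\ge1$. $\square$

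PROOF OF THEOREM 5.1. *Step 1: the size of $R_n$.* Call a sequence $z=z_n\to\infty$ *balanced* if $2\alpha z^r+2\beta z^s=\ln n+O(\ln z)$. By (2.3), a balanced sequence satisfies

$$z\sim m,\qquad|z^r-m^r|+|z^s-m^s|=O(\ln m). \tag{8.3}$$

If $r\ne s$, the difference with the smaller exponent therefore tends to zero.

Let $z$ solve $\Lambda(z)e^{2\alpha z^r}=n$. It is balanced by (8.2). Taking $\lambda=e^{-\alpha z^r}$ in (5.1) gives $R_n\le Ce^{-2\alpha z^r}$. Conversely, for any $\lambda$, either $\lambda\ge e^{-\alpha z^r}/2$ or $1-\lambda a\ge1/2$ on $\{|u|\le z\}$. Hence

$$R_n\asymp e^{-2\alpha z^r}=\Lambda(z)/n,\qquad\ln(nR_n)=2\beta m^s+O(\ln m). \tag{8.4}$$

In particular $nR_n\to\infty$, and $R_n$ vanishes faster than any power of $1/\ln n$.

Write the minimizer in (5.1) as $\lambda=e^{-\alpha M^r}$. Then $M\to\infty$, and the first-order condition gives

$$Q\lambda^2=\frac1{(2\pi)^dn}\int w\,\lambda a(1-\lambda a)_+,\qquad R_n=\frac1{(2\pi)^dn}\int w\,(1-\lambda a)_+. \tag{8.5}$$

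The first integral is at most $CM^dW(M)$. Its restriction to the shell $M^{-r-s}\le M-|u|\le2M^{-r-s}$ is at least $cM^{-C}W(M)$. Thus $M$ is balanced.

Let $r<s$. Then $R_n\ge Qe^{-2\alpha M^r}\sim Qe^{-2\alpha m^r}$. For the reverse bound, evaluate (5.1) at $e^{-\alpha z^r}$, where $z^s=m^s-B\ln m$ and $B$ is large. The first term is equivalent to $Qe^{-2\alpha m^r}$. The second is at most $\Lambda(z)/n=o(e^{-2\alpha m^r})$. This proves (a).

Let $r>s$. Evaluate (5.1) in the same way with $z^r=m^r+B\ln m$. Then $\Lambda(z)\sim\Lambda(m)$ and $e^{-2\alpha z^r}=o(\Lambda(m)/n)$, which gives the upper bound in (b). On the ball $|u|^r\le M^r-\ln m$ we have $\lambda a\le m^{-\alpha}$. The integral of $w$ over that ball is equivalent to $\Lambda(m)$, so (8.5) gives the lower bound.

In case (c), the substitution $x=z^s-|u|^s$ shows that for $z\sim m$,

$$\int w\,(1-e^{-\alpha z^s}a)_+^2\sim\frac{\omega_dw_0}{s}\,m^{2\gamma+d-s}e^{2\beta z^s}\int_0^\infty e^{-2\beta x}(1-e^{-\alpha x})^2dx.$$

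The last integral equals $\alpha^2/[2\beta(\alpha+\beta)(\alpha+2\beta)]$. Now use

$$\min_x\,[Qe^{-2\alpha x}+Ge^{2\beta x}]=(\alpha+\beta)(Q/\beta)^{\beta/(\alpha+\beta)}(G/\alpha)^{\alpha/(\alpha+\beta)}.$$

Both the exact and the approximate problem are minimized at $z\sim m$, and (c) follows.

*Step 2: the upper bound.* Estimate $h$ by $(1-\lambda a)_+y$. The squared bias is at most $Q\lambda^2$, and $E|\xi(u)|^2\le w(u)/n$. So the maximal risk is at most $R_n$.

*Step 3: a prior.* The following lemma is proved in the Appendix.

LEMMA 8.2. *Let (2.1) and (2.2) hold and let $0<\eta<1$. There is a density $F$ with bounded spectrum such that $\sum_{j\in\mathbb Z^d}F(x+j)\equiv1$ and $\|F\|^2\ge1-\eta$, with the following property. If $f_A(x):=A^{-d}F(x/A)$ and $e(x):=\sqrt2\cos(u\cdot x+\vartheta)$, then*

$$\int\frac{[(f_Ae)*g]^2}{f_A*g}\le\frac{1+o(1)}{w(u)}\qquad\text{as } A/|u|^\nu\to\infty,$$

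*uniformly in $\vartheta$ and in $|u|\ge z_0+1$.*

Fix $\eta$; constants may now depend on it. Let $A$ be a sufficiently large power of $\ln n$. Then, within $z_0\le|u|\le M+1$, the functions $\ln a$ and $\ln w$ vary by $o(1)$ over distances $O(1/A)$. Since $M$ is balanced, we may also ensure that

$$A/M^\nu\to\infty,\qquad A^{-d}W(M)e^{2\alpha M^r}/n\to0. \tag{8.6}$$

Define the variance profile

$$v(u):=(1-\eta)\frac{w(u)}n\min\Big\{\frac1\eta,\Big(\frac1{\lambda a(u)}-1\Big)_+\Big\}I(|u|\ge z_0+2).$$

For $x\ge0$ and $x':=\min(x,1/\eta)$ we have $x'\le(1+1/\eta)x/(1+x)$ and $x'/(1+x')\ge(1-\eta)x/(1+x)$. Therefore (8.5) yields

$$\begin{gathered}(2\pi)^{-d}\int a^2v\le(1-\eta)Q,\qquad\int v\le CR_n,\\ (2\pi)^{-d}\int\frac{vw}{nv+w}\ge(1-\eta)^2R_n-\frac Cn.\end{gathered} \tag{8.7}$$

Partition the frequency space into cubes of side $2\pi/A$, centered at the points $u_j\in(2\pi/A)\mathbb Z^d$. Let $\tau_j^2$ be the average of $v$ over the $j$th cube. Retain only the indices with $\tau_j>0$. Their number is $N\le C(AM)^d$.

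For each pair $\pm u_j$, assign $\sqrt2\cos(u_j\cdot x)$ to one index and $\sqrt2\sin(u_j\cdot x)$ to the other. Call these functions $e_j$. The periodization of $f_A$ is constant, so they are centered and orthonormal under $f_A$. Put

$$\psi_j:=f_Ae_j,\qquad f_\theta:=f_A+\sum_j\theta_j\psi_j.$$

For large $n$, the point $2u_j$ lies outside the spectrum of $f_A^2$, so $\|\psi_j\|^2=A^{-d}\|F\|^2$. Note also that $f_A\le A^{-d}$.

Let $\theta_j=\tau_j\zeta_j$, where the $\zeta_j$ are i.i.d. with a smooth, even, compactly supported density. Choose this density with variance at most $1$ and Fisher information at most $1+\eta$; a smoothly truncated and rescaled normal density will do. On the support of the prior,

$$\sup_x\Big|\sum_j\theta_je_j(x)\Big|\le C(NA^dR_n)^{1/2}\to0,\qquad\|f_\theta-f_A\|^2\le CR_n. \tag{8.8}$$

Thus $f_\theta$ is a density and $f_\theta\ge(1-o(1))f_A$.

We check that $f_\theta\in\mathcal A$ with prior probability tending to one. The spectra of $f_A$ and $\sum\theta_j\psi_j$ are disjoint, and $\|f_A\|_a\to0$. Put $q_j:=\tau_j^2\|\psi_j\|_a^2$. By (8.6) and (8.7),

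$$\sum_jq_j\le(1-\eta+o(1))Q,\qquad\max_jq_j\to0.$$

The spectrum of each $\psi_j$ meets the spectra of boundedly many others. Hence the quadratic form $\|\sum\theta_j\psi_j\|_a^2$ has mean at most $\sum q_j$ and variance at most $C(\max q_j)\sum q_j$. Chebyshev's inequality proves the claim.

*Step 4: the Bayes risk.* Project an arbitrary estimator in $L_2$ onto the convex hull of the $f_\theta$. This does not increase its loss at any $f_\theta$, and by (8.8) the loss becomes at most $CR_n$. By Step 3, the minimax risk is therefore at least the Bayes risk minus $o(R_n)$.

Bessel's inequality in $L_2(f_A\,dx)$ gives

$$\|\check f-f_\theta\|^2\ge A^d\sum_j\Big(\int(\check f-f_\theta)\psi_j\Big)^2.$$

The functional $\int f_\theta\psi_j$ is affine in $\theta_j$, with slope $A^{-d}\|F\|^2$. By Lemma 8.2 and (8.8), the Fisher information about $\theta_j$ in one observation is at most $(1+\eta)/w(u_j)$ for large $n$.

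Recall the van Trees inequality [12]. If the sample information is at most $I$ and the prior information is $J$, then the Bayes squared error for an affine functional of slope $b$ is at least $b^2/(I+J)$. Apply it to each $\theta_j$, conditionally on the other coordinates. The Bayes risk is at least

$$\frac{\|F\|^4}{1+\eta}\,A^{-d}\sum_j\frac{\tau_j^2w(u_j)}{n\tau_j^2+w(u_j)}.$$

Each summand is concave in $\tau_j^2$, and $w$ changes by a factor $1+o(1)$ on each cube. By Jensen's inequality and (8.7), the display is at least $(1-\eta)^5(1-o(1))R_n$. Let $\eta\to0$. $\square$

PROOF OF THEOREM 5.2. Every balanced sequence is eventually smaller than $b_K$. If $\kappa<0$, apply Corollary 4.1(a) with $\chi=(1-\lambda a)_+$. The risk is at most $(1+\epsilon)R_n+C_\epsilon/n$, and $nR_n\to\infty$.

Let $\kappa\ge0$. By Corollary 4.1(b),

$$\mathcal R(\tilde f,\mathcal A)\le Qe^{-2\alpha z^r}+Cz^\kappa\Lambda(z)/n.$$

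If $r<s$, take $z^s=m^s-B\ln m$ with $B$ large. As in Step 1, the right side is equivalent to $Qe^{-2\alpha m^r}\sim R_n$.

If $r\ge s$, let $z_*$ solve $z_*^\kappa\Lambda(z_*)e^{2\alpha z_*^r}=n$. It is balanced. Compare it with the sequence $z$ in (8.4). For $r>s$ we have $\Lambda(z_*)\sim\Lambda(z)$. For $r=s$, (8.2) gives $2(\alpha+\beta)(z^s-z_*^s)=\kappa\ln m+O(1)$. Since $m\asymp(\ln n)^{1/r}$, in both cases

$$e^{-2\alpha z_*^r}=z_*^\kappa\Lambda(z_*)/n\asymp P_nR_n. \tag{8.9}$$

Taking $z=z_*$ completes the proof. $\square$

The lower bounds for adaptation rest on one more lemma from the Appendix.

LEMMA 8.3. *Let (2.1) and (2.2) hold and let $q>0$. For every large $z$ there are a density $f_0$ with spectrum in $\{|u|\le1\}$ and a real function $\psi$ with spectrum in $\{2\le|u|\le z\}$ such that*

$$\|f_0\|^2\le q,\qquad\|\psi\|=1,\qquad|\psi|\le C_*z^{\nu/2}f_0,\qquad\int\frac{(\psi*g)^2}{f_0*g}\le\frac{C_*z^{s-\kappa}}{\Lambda(z)}.$$

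*The constant $C_*$ depends only on $q$, $d$ and $\varphi$.*

For a balanced sequence $z$ and a constant $c_1>0$, put

$$\Delta:=c_1z^\kappa\Lambda(z)/n,\qquad f_1:=f_0+\Delta^{1/2}\psi.$$

Since $\Delta z^\nu\to0$, the function $f_1$ is a density for large $n$. Also,

$$\|f_0\|_a^2\le e^{2\alpha}q,\qquad\|f_1\|_a^2\le e^{2\alpha}q+\Delta e^{2\alpha z^r}. \tag{8.10}$$

Under $f_0$, the likelihood ratio of the two samples has second moment at most $\exp(C_*c_1z^s)$. As in Brown and Low [2], the triangle and Cauchy–Schwarz inequalities give

$$\big(E_{f_1}\|\check f-f_1\|^2\big)^{1/2}\ge\Delta^{1/2}-\big(e^{C_*c_1z^s}E_{f_0}\|\check f-f_0\|^2\big)^{1/2}. \tag{8.11}$$

PROOF OF THEOREM 6.1. Choose $q$ with $e^{2\alpha}q\le Q/2$ and $e^{2\alpha'}q\le Q'$. Take $z=z_*$ and $c_1:=\min\{Q/2,\epsilon/(2C_*)\}$. By (8.9) and (8.10), $f_0\in\mathcal A'$, $f_1\in\mathcal A$ and $\Delta\asymp P_nR_n$. Since $z_*\sim m$, the hypothesis makes the subtracted term in (8.11) of order $o(\Delta^{1/2})$. $\square$

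PROOF OF THEOREM 6.2. Put $q:=e^{-2\beta}$ and $c_1:=\beta/(12C_*)$. These do not depend on $\alpha$ or $Q$. Let $\alpha\le\beta/2$ and $Q>1$, and define the balanced sequence $z$ by

$$\Delta=c_1\Lambda(z)/n=(Q-1)e^{-2\alpha z^s}.$$

By (8.10), $f_0\in\mathcal A(s,\beta,1)$ and $f_1\in\mathcal A$. By (8.4), the risk of $\check f$ at $f_0$ is at most $n^{-1/2+o(1)}$. For large $n$ we have $e^{C_*c_1z^s}\le n^{1/12}$, while $\Delta\ge n^{-1/3+o(1)}$. So (8.11) gives

$$\mathcal R(\check f,\mathcal A)\ge(1-o(1))\Delta.$$

Now evaluate (5.1) at $\lambda=e^{-\alpha(z^s+1)}$, and use $(1-\lambda a)_+\le\alpha(z^s+1-|u|^s)_+$. By (2.1) and (8.2),

$$\int w(u)\,(z^s+1-|u|^s)_+^2\,du\le C_1\Lambda(z),$$

where $C_1$ depends only on $d$ and $\varphi$. Therefore

$$R_n\le\Delta\Big[\frac Q{Q-1}e^{-2\alpha}+\frac{C_1}{c_1}\alpha^2\Big].$$

Choose $\alpha$ small and then $Q$ large. The bracket is then less than one. $\square$

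## APPENDIX

PROOF OF LEMMA 8.1. Drop the index $k$. On $B$ we have $w\asymp W(b)$. The thickness $\delta$ of the shell is of order $b^{1-\sigma}$, and $L\asymp b^{d-\sigma}W(b)$.

The part of any sphere inside a ball of radius $j$ has area at most $Cj^{d-1}$. So the part of $B$ inside such a ball has volume at most $Cj^{d-1}\delta$. Since $\varphi$ is integrable and decays faster than any power, summation over $j$ gives

$$\sup_u\int_B|\varphi(u-u')|\,du'\le C\min(1,\delta).$$

The gain of the factor $\delta$ is of the same kind as in the trace inequality of Agmon and Hörmander [1].

Put $U_l(u):=e^{iu\cdot Y_l}/\varphi(u)$, so that $EU_l=h$ and $\|U_l\|^2=L$. The characteristic function of $Y_l$ is bounded in modulus by $|\varphi|$. For $v\in L_2(B)$ with $\|v\|=1$, it follows that

$$\begin{aligned}E\langle U_l,v\rangle^2&\le\int_B\!\int_B|\varphi(u-u')|\,\Big|\frac{v(u)}{\varphi(u)}\Big|\Big|\frac{v(u')}{\varphi(u')}\Big|\,du\,du'\\&\le CW(b)\min(1,\delta)\le CL/D.\end{aligned} \tag{A.1}$$

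Taking $v$ proportional to $h$ also gives $\Theta\le CL/D$.

Following [9], we use the inequality of Giné, Latała and Zinn [13], combined with decoupling [8]. Let $H$ be a bounded, symmetric and completely degenerate kernel, and let $x>0$. With probability at least $1-Ce^{-x}$,

$$\Big|\sum_{l\ne j}H(Y_l,Y_j)\Big|\le C\Big[n(xEH^2)^{1/2}+nx\|H\|_*+(n^{1/2}x^{3/2}+x^2)\|H\|_\infty\Big].$$

Here $C$ is universal, and $\|H\|_*$ is the norm of $H$ as an integral operator on $L_2$ of the law of $Y_1$.

Take $H(Y_1,Y_2):=\langle U_1-h,U_2-h\rangle$. Then $\|H\|_\infty\le4L$, and (A.1) gives $EH^2\le CL^2/D$. If $Ep^2(Y_1)\le1$, then (A.1) and the Cauchy–Schwarz inequality give $\|E[(U_1-h)p(Y_1)]\|^2\le CL/D$. Hence $\|H\|_*\le CL/D$.

Now write

$$\|\xi\|^2=n^{-2}\sum_{l\ne j}H(Y_l,Y_j)+n^{-2}\sum_l\|U_l-h\|^2.$$

The terms of the second sum lie in $[0,4L]$ and have mean $L-\Theta$, so Hoeffding's inequality applies to it. The average $\langle h,\xi\rangle$ has terms bounded by $2(\Theta L)^{1/2}$ with variance at most $C\Theta L/D$, so Bernstein's inequality applies to it. Take $x:=6\beta b^s\ge6\beta$. With probability at least $1-Ce^{-x}$,

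$$\big|\|\xi\|^2-V\big|\le CV\big[(x/D)^{1/2}+x/D+x^2n^{-1/2}\big],$$

$$|\langle h,\xi\rangle|\le C(\Theta V)^{1/2}\big[(x/D)^{1/2}+xn^{-1/2}\big].$$

For $k\le K$, both $x$ and $D$ are bounded by a constant times a power of $\ln n$. The terms with $n^{-1/2}$ are therefore at most $C(x/D)^{1/2}$. In view of (3.1), this proves (8.1) for large $C_0$. $\square$

PROOF OF LEMMA 8.2. Let $p_1$ be the density proportional to $(1+|x|^2)^{-d}$. Let $p_2$ be a Schwartz density with bounded spectrum. Define $F$ as the convolution of the indicator of $[0,1]^d$ with $\delta^{-d}(p_1*p_2)(\cdot/\delta)$.

The integer translates of $F$ sum to one. Its spectrum lies in a ball of some radius $\rho$. For small $\delta$, which we now fix, $\|F\|^2\ge1-\eta$. Since $p_2$ decays rapidly and $\ln p_1$ is Lipschitz,

$$F(x)\asymp(1+|x|^2)^{-d},\qquad F(x+x')\ge e^{-C|x'|}F(x).$$

For a diagonal matrix $T$ with all entries at least $A\ge1$, put $f_T(x):=F(T^{-1}x)/\det T$. Then

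$$f_T*g\ge f_T\,Ee^{-C|\varepsilon_1|/A}. \tag{A.2}$$

Taking Fourier transforms, denoted by a hat, shows that

$$[(f_Te^{-iu\cdot})*g](x)=e^{-iu\cdot x}\,\frac{G(T^{-1}x)}{\det T},\qquad\hat G(v)=\hat F(v)\,\varphi(u+T^{-1}v). \tag{A.3}$$

We also need the following bound. Whenever $\hat G=\hat FS$,

$$\int|G|^2/F\le C\max_{|j|\le d}\ \sup_{|v|\le\rho+1}|\partial^jS(v)|^2. \tag{A.4}$$

Indeed, $1/F\le C(1+|x|^2)^d$, so by Plancherel's identity the left side is at most $C\sum_{|j|\le d}\|\partial^j(\hat FS)\|^2$. The derivatives of $\hat F$ up to order $d$ vanish for $|v|>\rho$. They are square integrable because $(1+|x|^2)^dF^2\le CF$. Leibniz's rule gives (A.4).

Now let $T$ be $A$ times the identity. In (A.3) write $G=\varphi(u)F+G_1$, where $G_1$ corresponds to $S(v)=\varphi(u+v/A)-\varphi(u)$. By (2.1), (2.2) and (A.4),

$$\int|G_1|^2/F\le C|\varphi(u)|^2|u|^{2\nu}/A^2=o(1/w(u)).$$

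The main term of $(f_Ae)*g$ is $\sqrt2|\varphi(u)|f_A(x)\cos(u\cdot x+\vartheta')$ for some $\vartheta'$. Its squared norm in $L_2(dx/f_A)$ equals $1/w(u)$, because $2u$ is outside the spectrum of $f_A$. Finally, the expectation in (A.2) tends to one as $A\to\infty$. $\square$

PROOF OF LEMMA 8.3. Use the preceding $F$ with $\eta=1/2$. Fix $A\ge\rho+1$ with $A^{-d}\le q$, and stretch only the first coordinate:

$$T:=\operatorname{diag}(Az^\nu,A,\dots,A),\qquad u:=(z-2z^{-\nu},0,\dots,0).$$

Set

$$f_0:=f_T,\qquad\psi(x):=\sqrt2f_0(x)\cos(u\cdot x)/\|f_0\|.$$

The spectrum of $f_0$ lies in the unit ball, $\|f_0\|^2\le q$ and $\|f_0\|^2\asymp z^{-\nu}$. For large $z$ it follows that $\|\psi\|=1$ and $|\psi|\le Cz^{\nu/2}f_0$.

Put $p(v):=|u+T^{-1}v|^2$. Since $\nu\le1$, for $|v|\le\rho+1$ we have

$$(z-3z^{-\nu})^2\le p(v)\le(z-z^{-\nu})^2+1\le z^2.$$

This locates the spectrum of $\psi$. It also shows that $|\varphi(u+T^{-1}v)|^2\asymp1/W(z)$ for these $v$.

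Write $\varphi(u+T^{-1}v)=\Psi(p(v))$, where $\Psi(x):=\Phi(x^{1/2})$. On the above range, (2.2) gives

$$|\Psi^{(j)}|\le Cz^{j(\nu-1)}W(z)^{-1/2},\qquad j\le d.$$

All derivatives of $p$ of positive order are $O(z^{1-\nu})$. By the chain rule, all derivatives of $\Psi\circ p$ up to order $d$ are $O(W(z)^{-1/2})$. Then (A.2)–(A.4) yield

$$\int\frac{(\psi*g)^2}{f_0*g}\le\frac{Cz^\nu}{W(z)}\asymp\frac{z^{\nu+d-s}}{\Lambda(z)}.$$

Since $\nu+d-s=s-\kappa$, the lemma is proved. $\square$
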